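\documentclass{article}
\title{Lagrange's Theorem for Yetter-Drinfel'd Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\step}[1]{\par\smallskip\noindent(#1)\ }
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Nic}{\mathfrak{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that a finite-dimensional Yetter-Drinfel'd Hopf algebra is free over every
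subalgebra that is also a subcoalgebra, provided that the underlying Hopf algebra is
finite-dimensional, or pointed, or a domain of finite Gelfand-Kirillov dimension. The
subalgebra need not be stable under the action or the coaction. An example of dimension
five shows that the statement is false over an arbitrary Hopf algebra. This decides whether
the Nichols-Zoeller theorem extends to non-categorical braided Hopf subalgebras.
\end{abstract}

\section*{Introduction}
The analogue of Lagrange's theorem for Hopf algebras is the theorem of W.~D.~Nichols and
M.~B.~Zoeller: A finite-dimensional Hopf algebra is free over each of its Hopf subalgebras
(cf.~\cite{NZ}, Thm.~7). B.~Scharfschwerdt extended it to a finite-dimensional
Yetter-Drinfel'd Hopf algebra~$A$ over a Hopf algebra~$H$ and a Hopf subalgebra~$B$ that is
stable under the action and the coaction of~$H$ (cf.~\cite{Scharf}, Thm.~2.2). In the
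formulation of M.~Takeuchi, which refers only to the braiding~$c$ of~$A$, the hypothesis is
that~$B$ is categorical, which means that~$c$ interchanges $A \ot B$ and $B \ot A$
(cf.~\cite{TakSurv}, Thm.~7.3).

However, for a subspace~$B$ to be a braided Hopf algebra in its own right, it is enough that
it is a subalgebra and a subcoalgebra. We call such a subspace a braided Hopf subalgebra.
Many of those that occur in practice are not categorical; examples are the Nichols algebras
of subracks and the cores of \cite{So}, Par.~3.8. The results of Scharfschwerdt and Takeuchi
leave open whether~$A$ is free over every braided Hopf subalgebra, and even
whether~$\dim(B)$ always divides~$\dim(A)$.

Two partial answers are known. M.~Gra\~na, as well as A.~Milinski and H.-J.~Schneider,
obtained freeness for certain pairs of Nichols algebras, such as those that come from
subracks (cf.~\cite{Grana}, Thm.~3.8; \cite{MS}). Y.~Sommerh\"auser obtained it in
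characteristic zero if~$A$ and~$H$ are semisimple and~$B$ is known to be a Yetter-Drinfel'd
Hopf algebra over a second semisimple Hopf algebra (cf.~\cite{So}, Thm.~1.5). We are not
aware of a general answer even when~$H$ is the group ring of a finite group.

Our first main result, proved in Paragraph~\ref{Main}, holds over any field and imposes no
further condition on~$A$ or~$B$:
\begin{thm}
Suppose that~$H$ is a Hopf algebra with bijective antipode that satisfies one of the
following conditions:
\begin{enumerate}
\item[(a)] $H$ is finite-dimensional.
\item[(b)] $H$ is pointed.
\item[(c)] $H$ is a domain that contains no free algebra on two generators.
\end{enumerate}
Then a finite-dimensional Yetter-Drinfel'd Hopf algebra~$A$ over~$H$ is free as a left and
as a right module over every braided Hopf subalgebra~$B$. In particular, $\dim(B)$
divides~$\dim(A)$.
\end{thm}
Condition~(b) covers all group rings and the quantized enveloping algebras. Condition~(c)
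covers all domains of finite Gelfand-Kirillov dimension. Our second main result, proved in
Paragraph~\ref{Counter}, is that without a condition on~$H$ the answer is negative:
\begin{thm}
Over every field, there is a Yetter-Drinfel'd Hopf algebra of dimension~$5$, over a Hopf
algebra with bijective antipode, that has a braided Hopf subalgebra of dimension~$2$. Its
braiding satisfies $c^2=\id$.
\end{thm}
We do not determine the exact class of Hopf algebras~$H$ for which the first theorem holds.
We do, however, prove two complements to it. Under~(a), the subalgebra~$B$ is automatically
a Yetter-Drinfel'd Hopf algebra over a second Hopf algebra, whose dimension
divides~$\dim(H)$ (Theorem~\ref{Change}). Under~(a) or~(b), freeness also holds for connected
graded algebras of infinite dimension, so that a Nichols algebra is free over the Nichols
algebra of any braided subspace (Corollary~\ref{Graded}).

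Section~\ref{Sec:Prelim} collects what we need about biproducts and Hopf modules. In
Section~\ref{Sec:Subspaces}, we attach to a braided subspace a right coideal subalgebra~$K$
of~$H$, its stabilizer. Although~$B$ is neither a submodule nor a subcomodule, $BK$ turns out
to be a right coideal subalgebra of the biproduct of~$A$ and~$H$. A related passage, from
lines~$\ell$ with $\ell \ot \ell$ invariant under a multiplicative unitary to coideal
subalgebras and a Lagrange theorem, is due to S.~Baaj, E.~Blanchard, and G.~Skandalis
(cf.~\cite{BBS}). In Section~\ref{Sec:Freeness}, we compare two ranks of Hopf modules
over~$BK$ and deduce the freeness theorems. The idea of combining a tensor identity with an
extremal ratio of ranks is taken from S.~Skryabin's proof of the Nichols-Zoeller theorem
(cf.~\cite{Sk}), and in case~(a) we also use his main theorem. The section ends with the
counterexample.

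Throughout, $\kk$ is an arbitrary field, over which dimensions and unadorned tensor products
are taken. Subalgebras contain the unit element. The letter~$H$ always denotes a Hopf algebra
with bijective antipode. The kernel of the counit on a subspace~$U$ is written~$U^+$.
Statements carry the number of their paragraph, so that Lemma~\ref{Sub} is the lemma in
Paragraph~\ref{Sub}. General references are~\cite{M} and, for Nichols algebras,~\cite{AS}.

\section{Preliminaries} \label{Sec:Prelim}
\subsection[Biproducts]{} \label{Biprod}
We write $\Delta(h)=h_{(1)} \ot h_{(2)}$ for the coproduct of an ordinary Hopf algebra,
$\delta(v)=v_{(-1)} \ot v_{(0)}$ for a left coaction, and $z \mapsto z_{[0]} \ot z_{[1]}$ for a
right coaction. A Yetter-Drinfel'd module over~$H$ is a left module and left comodule~$V$
with
\begin{equation} \label{Eq:YD}
(h_{(1)}.v)_{(-1)} h_{(2)} \ot (h_{(1)}.v)_{(0)} = h_{(1)} v_{(-1)} \ot h_{(2)}.v_{(0)}
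\end{equation}
for $h \in H$ and $v \in V$. These modules form a braided category, with
$$c(v \ot w) = v_{(-1)}.w \ot v_{(0)} \qquad \qquad
c^{-1}(w \ot v) = v_{(0)} \ot S^{-1}(v_{(-1)}).w$$
A Yetter-Drinfel'd Hopf algebra is a Hopf algebra~$A$ in this category. We denote its
coproduct by $\Delta_A(a)=a^{(1)} \ot a^{(2)}$ and its antipode by~$S_A$. We call~$A$ graded if
$A=\bigoplus_{j \ge 0} A_j$ for finite-dimensional Yetter-Drinfel'd submodules~$A_j$ with
$A_0=\kk 1$, and product and coproduct preserve the degree. We assume throughout that~$A$ is
finite-dimensional or graded.

The Radford biproduct is an ordinary Hopf algebra~$L$ that contains~$A$ as a subalgebra
and~$H$ as a Hopf subalgebra. The multiplication maps from $A \ot H$ and $H \ot A$ to~$L$ are
bijective, and
\begin{gather}
ha = (h_{(1)}.a)h_{(2)} \qquad \qquad ah = h_{(2)}(S^{-1}(h_{(1)}).a) \label{Eq:Comm} \\
\Delta(a) = a^{(1)} (a^{(2)})_{(-1)} \ot (a^{(2)})_{(0)} \label{Eq:Coprod}
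\end{gather}
The map $\pi: L \to H$, $ah \mapsto \varepsilon(a)h$ is a Hopf algebra projection. It makes~$L$ a
right $H$-comodule algebra via $(\id \ot \pi) \circ \Delta$, and~$A$ is the space of
coinvariants. Conversely, every Hopf algebra with a projection onto~$H$ is the biproduct of
its coinvariants and~$H$ (cf.~\cite{RadProj}, Thm.~3).

The antipode of~$L$ is bijective. If~$A$ is finite-dimensional, this follows from the formula
$S(ah)=S(a_{(-1)}h)S_A(a_{(0)})$, because~$S_A$ is bijective (cf.~\cite{TakFin}, Thm.~4.1).
If~$A$ is graded, then~$L^{\op}$ is a graded bialgebra whose component of degree zero is the
Hopf algebra~$H^{\op}$, and therefore it has an antipode.

\subsection[Braided Hopf subalgebras]{} \label{Sub}
A braided subspace of a Yetter-Drinfel'd module is a subspace~$W$ with
$c(W \ot W) \subset W \ot W$. A braided Hopf subalgebra of~$A$ is a subalgebra~$B$ with
$\Delta_A(B) \subset B \ot B$. In the graded case, we also require that~$B$ is a graded
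subspace. The name is justified by the following known fact:
\begin{lemma}
We have $S_A(B) \subset B$ and $c(B \ot B) = B \ot B$.
\end{lemma}
\begin{proof}
The inclusion map is invertible in the convolution algebra $\Hom(B,A)$ and lies in the
subalgebra $\Hom(B,B)$. In the finite-dimensional case, its inverse~$S_A|_B$ therefore lies in
this subalgebra as well. In the graded case, this follows from the antipode equation by
induction on the degree. Now P.~Schauenburg's formula (cf.~\cite{Schau})
$$c(a \ot b) = S_A(a^{(1)}) \, (a^{(2)}b^{(1)})^{(1)} \ot (a^{(2)}b^{(1)})^{(2)} \, S_A(b^{(2)})$$
which is verified by expanding the coproduct of the product, shows that~$B$ is a braided
subspace. Equality holds because~$c$ is injective and $B \ot B$ is a sum of
finite-dimensional $c$-stable subspaces.
\end{proof}

To pass from left modules to right modules, we will use the next observation:
\begin{prop}
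The opposite algebra~$A^{\op}$ can be made into a Yetter-Drinfel'd Hopf algebra
over~$H^{\op}$ in such a way that~$B^{\op}$ is a braided Hopf subalgebra.
\end{prop}
\begin{proof}
The Hopf algebra~$L^{\op}$ has the projection~$\pi$ onto~$H^{\op}$, with
coinvariants~$A^{\op}$. These form a Yetter-Drinfel'd Hopf algebra with coproduct
$(\vartheta \ot \id) \circ \Delta$, where $\vartheta(ha):=\varepsilon(h)a$. By~\eqref{Eq:Comm}
and~\eqref{Eq:Coprod}, this coproduct maps~$a$ to
$$S^{-1}((a^{(2)})_{(-1)}).a^{(1)} \ot (a^{(2)})_{(0)}$$
which is $c^{-1}(\Delta_A(a))$ with its tensor factors interchanged. It preserves the degree
in the graded case, and by the lemma it maps~$B$ to $B \ot B$.
\end{proof}

\subsection[Hopf modules]{} \label{HopfMod}
If~$R$ is a right $H$-comodule algebra, a Hopf module over~$R$ is a right $R$-module and right
$H$-comodule~$Z$ in which the coaction maps~$zr$ to $z_{[0]}r_{[0]} \ot z_{[1]}r_{[1]}$. Left
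Hopf modules are defined in the same way, with a left action and still a right coaction. Hopf
modules over~$H$ itself are free (cf.~\cite{M}, Thm.~1.9.4). A right coideal subalgebra of~$H$
is a subalgebra~$K$ with $\Delta(K) \subset K \ot H$.
\begin{prop}
Let~$K$ be a right coideal subalgebra of~$H$. Suppose either that~$H$ is finite-dimensional,
or that~$H$ is pointed and~$K$ contains the inverses of its group-like elements. Then all Hopf
modules and all left Hopf modules over~$K$ are free $K$-modules.
\end{prop}
\begin{proof}
The first case is contained in \cite{Sk}, Thm.~6.1. The second case is due to A.~Masuoka
(cf.~\cite{Mas}); we recall an argument that goes back to D.~E.~Radford (cf.~\cite{RadPoint}).
By passing to~$H^{\op}$, it suffices to treat right modules.

A nonzero Hopf module~$Z$ contains an element $z \neq 0$ with coaction $z \ot g$, where~$g$ is
group-like. If $zk=0$, then $zk_{(1)} \ot gk_{(2)}=0$, so the annihilator of~$z$ in~$K$ is a
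right coideal. If it were nonzero, it would contain a group-like element, which is
invertible in~$K$. This is impossible, so~$zK$ is a Hopf submodule that is free of rank one.
By Zorn's lemma, there is a maximal pair that consists of a Hopf submodule and a $K$-basis of
it. Applying the preceding argument to the quotient, we see that this submodule is all
of~$Z$.
\end{proof}

\subsection[Tensor identities]{} \label{TensId}
In this paragraph, $L$ can be any Hopf algebra with bijective antipode. Let~$R$ be a right
coideal subalgebra of~$L$, let~$Z$ be a right $R$-module, and let~$X$ be a right $L$-module.
Then $Z \ot X$ is a right $R$-module via $(z \ot x)r = zr_{(1)} \ot xr_{(2)}$.
\begin{lemma} \mbox{}
\begin{enumerate}
\item $R \ot X$ is a free $R$-module of rank~$\dim(X)$.
\item $(Z \ot X) \ot_R L \cong (Z \ot_R L) \ot X$ as right $L$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
The $R$-linear map $x \ot r \mapsto r_{(1)} \ot xr_{(2)}$ from the free module $X \ot R$ to
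$R \ot X$ has the inverse $r \ot x \mapsto xS^{-1}(r_{(2)}) \ot r_{(1)}$. For the second
assertion, we use the maps
\begin{align*}
(z \ot x) \ot l &\mapsto (z \ot l_{(1)}) \ot xl_{(2)} \\
(z \ot l) \ot x &\mapsto (z \ot xS^{-1}(l_{(2)})) \ot l_{(1)}
\end{align*}
They are well-defined because $\Delta(R) \subset R \ot L$, they are mutually inverse, and the
first one is $L$-linear.
\end{proof}

\subsection[A criterion for freeness]{} \label{Crit}
Freeness can be detected by an inequality:
\begin{lemma}
Let~$B$ be a finite-dimensional algebra that has a one-dimensional module, let~$M$ be a
finite-dimensional left $B$-module, and put $t:=\dim(M)/\dim(B)$. If
$$\dim(Y \ot_B M) \le t \dim(Y)$$
for all simple right $B$-modules~$Y$, then~$M$ is free.
\end{lemma}
\begin{proof}
Let $P_1,\ldots,P_s$ represent the indecomposable projective left modules. We write
$B \cong \bigoplus_i P_i^{q_i}$, and $P \cong \bigoplus_i P_i^{p_i}$ for the projective cover
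of~$M$. If~$Y_i$ is the dual of the simple quotient of~$P_i$, then $Y_i \ot_B P_j$ is nonzero
exactly for $i=j$. Since $Y_i \ot_B M \cong Y_i \ot_B P$ and $Y_i \cong Y_i \ot_B B$, the
hypothesis says that $p_i \le t q_i$. Therefore
$$\dim(M) \le \dim(P) \le t \dim(B) = \dim(M)$$
so that $M \cong P$ and $p_i = tq_i$ for all~$i$. For the projective cover of a
one-dimensional module we have $q_i=1$. Hence~$t$ is an integer, and $M \cong B^t$.
\end{proof}

\section{Braided Subspaces} \label{Sec:Subspaces}
\subsection[The stabilizer]{} \label{Stab}
In this section, $V=\bigoplus_i V_i$ is a direct sum of finite-dimensional Yetter-Drinfel'd
modules, and $W=\bigoplus_i W_i$, with $W_i \subset V_i$, is a braided subspace. There may be
only one summand. We let~$H$ act diagonally on~$V^{\ot j}$, and by the counit on
$V^{\ot 0}=\kk$. The braiding of~$V$ with~$V^{\ot j}$ is a composition of~$j$ braidings of
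adjacent factors, so that
\begin{equation} \label{Eq:Hex}
w_{(-1)}.u \ot w_{(0)} \in W^{\ot j} \ot W \qquad \text{for } w \in W \text{ and } u \in W^{\ot j}
\end{equation}
\begin{defn}
The stabilizer of~$W$ is the space
$$K := \{h \in H \mid h_{(1)}.u \ot h_{(2)} \in W^{\ot j} \ot H \text{ for all } j \ge 0
\text{ and } u \in W^{\ot j}\}$$
\end{defn}
Applying the counit, we see that~$K$ preserves every~$W^{\ot j}$. It is in general not a
subcoalgebra, but the second assertion below is a substitute for this property.
\begin{prop} \mbox{}
\begin{enumerate}
\item $K$ is a right coideal subalgebra of~$H$.
\item $k_{(1)}.u \ot k_{(2)} \in W^{\ot j} \ot K$ for $k \in K$ and $u \in W^{\ot j}$.
\item $\delta(W) \subset K \ot V$.
\item The map $K \ot W \to W \ot K$, $k \ot w \mapsto k_{(1)}.w \ot k_{(2)}$ is bijective.
\item $K$ contains the inverses of its group-like elements.
\end{enumerate}
\end{prop}
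\begin{proof}
(1) It is clear that~$K$ is a subalgebra. For $k \in K$ and a linear form~$f$ on~$H$, the
element $h:=k_{(1)}f(k_{(2)})$ satisfies
$$h_{(1)}.u \ot h_{(2)} = k_{(1)}.u \ot k_{(2)}f(k_{(3)}) \in W^{\ot j} \ot H$$
So $h \in K$, which means that~$K$ is a right coideal.

\step{2}
For a linear form~$f$ on~$V^{\ot j}$, put $h:=f(k_{(1)}.u)k_{(2)}$. For $u' \in W^{\ot j'}$, we
have
$$h_{(1)}.u' \ot h_{(2)} = (f \ot \id \ot \id)\bigl(k_{(1)}.(u \ot u') \ot k_{(2)}\bigr)$$
This lies in $W^{\ot j'} \ot H$ by the defining condition of~$K$ for~$j+j'$. So $h \in K$ for
all~$f$, which gives the second assertion.

\step{3}
For $w \in W$ and a linear form~$f$ on~$V$, put $h:=w_{(-1)}f(w_{(0)})$. Then
$h_{(1)}.u \ot h_{(2)}$ arises from $w_{(-1)}.u \ot w_{(0)}$ by applying
$(\id \ot f) \circ \delta$ to the last factor. By~\eqref{Eq:Hex}, it lies in
$W^{\ot j} \ot H$. So $h \in K$ for all~$f$, which gives the third assertion.

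\step{4}
The map in the fourth assertion is injective, because it is the restriction of a map from
$H \ot V$ to $V \ot H$ with inverse $v \ot h \mapsto h_{(2)} \ot S^{-1}(h_{(1)}).v$. For a
finite-dimensional subcoalgebra~$C$ of~$H$, it maps $(K \cap C) \ot W_i$ to
$W_i \ot (K \cap C)$ by the second assertion. These spaces have the same finite dimension.
As~$H$ is the union of such subcoalgebras, the map is surjective.

\step{5}
A group-like element $g \in K$ maps each finite-dimensional space~$W_i$ injectively into
itself. Hence~$g^{-1}$ preserves~$W$ and its tensor powers, and so $g^{-1} \in K$.
\end{proof}

\subsection[A coideal subalgebra of the biproduct]{} \label{Coid}
By Lemma~\ref{Sub}, this applies to a braided Hopf subalgebra~$B$ of~$A$.
\begin{prop}
If~$K$ is the stabilizer of~$B$, then $R:=BK$ is a right coideal subalgebra of the
biproduct~$L$. The multiplication maps from $B \ot K$ and from $K \ot B$ to~$R$ are bijective.
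\end{prop}
\begin{proof}
By~\eqref{Eq:Comm} and the fourth assertion of Proposition~\ref{Stab}, we have $KB=BK$.
So~$R$ is a subalgebra, and both multiplication maps are surjective. They are injective by
Paragraph~\ref{Biprod}. As~$B$ is a subcoalgebra and $\delta(B) \subset K \ot A$,
Equation~\eqref{Eq:Coprod} shows that $\Delta(B) \subset R \ot L$. Since also
$\Delta(K) \subset R \ot L$, the subalgebra~$R$ is a right coideal.
\end{proof}

\subsection[Change of the Hopf algebra]{} \label{Change}
The cores in~\cite{So}, Thm.~3.8 are Yetter-Drinfel'd Hopf algebras over the group ring of a
subquotient of the original group. The stabilizer yields a statement of this kind for every
braided subspace. It is not needed in Section~\ref{Sec:Freeness}.
\begin{thm}
If~$H$ is finite-dimensional, then~$W$ is a Yetter-Drinfel'd module, with the same braiding,
over a Hopf algebra~$H'$ whose dimension divides~$\dim(H)$. If~$W$ is a braided Hopf
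subalgebra of~$A$, then it is a Yetter-Drinfel'd Hopf algebra over~$H'$.
\end{thm}
\begin{proof}
(1) Let~$H'$ be the quotient of~$K$ by the annihilator of $T:=\bigoplus_{j \ge 0} W^{\ot j}$,
and let $p: K \to H'$ be the quotient map. As~$H'$ acts faithfully on~$T$,
Proposition~\ref{Stab} and~\eqref{Eq:Hex} show that
$$\lambda(k) := (p \ot \id)(\Delta(k)) \in H' \ot K \qquad
\delta'(w) := (p \ot \id)(\delta(w)) \in H' \ot W$$
for $k \in K$ and $w \in W$. The element $(\id \ot p)(\lambda(k))$ acts on
$W^{\ot i} \ot W^{\ot j}$ in the same way as~$k$ acts on~$W^{\ot(i+j)}$. The tensor powers
of~$H'$ act faithfully on the corresponding tensor powers of~$T$. Therefore this element
depends only on~$p(k)$, and it defines a coassociative algebra homomorphism
$H' \to H' \ot H'$, with the action on~$W^{\ot 0}$ as counit. In this way, $H'$ is a bialgebra,
$\lambda$ makes~$K$ a left $H'$-comodule algebra, and~$\delta'$ makes~$W$ a left
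$H'$-comodule.

\step{2}
For $h \in K$ and $v \in W$, both sides of~\eqref{Eq:YD} lie in $K \ot V$ by
Proposition~\ref{Stab}. Applying $p \ot \id$, we obtain~\eqref{Eq:YD} for~$W$ and~$H'$. The
braiding of~$W$ is unchanged by construction. If~$W$ is a braided Hopf subalgebra, its
structure maps are restrictions of $H$-linear and $H$-colinear maps, and are therefore
$H'$-linear and $H'$-colinear.

\step{3}
Consider the right $K$-linear map
$$\kappa: K \ot K \to H' \ot K, \quad k \ot k' \mapsto \lambda(k)(1 \ot k')$$
After tensoring with~$H$ over~$K$, it becomes the bijection
$k \ot h \mapsto k_{(1)} \ot k_{(2)}h$ of $K \ot H$, followed by $p \ot \id$. Since~$H$ is a free
left $K$-module by Proposition~\ref{HopfMod}, $\kappa$ is surjective. Applying $\id \ot p$, we
see that the endomorphism $x \ot y \mapsto x_{(1)} \ot x_{(2)}y$ of $H' \ot H'$ is surjective,
and hence bijective. This means that~$H'$ is a Hopf algebra.

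\step{4}
The coinvariants $K_0:=\{k \in K \mid \lambda(k)=1 \ot k\}$ form a right coideal subalgebra
of~$H$, because~$\lambda$ commutes with the right coaction of~$H$. By
Proposition~\ref{HopfMod}, $K$ is a free right $K_0$-module, say of rank~$t$. The theorem of
H.~F.~Kreimer and M.~Takeuchi states that, for a comodule algebra over a finite-dimensional
Hopf algebra, a surjective Galois map is bijective (cf.~\cite{KT}, Thm.~1.7; \cite{M},
Thm.~8.3.1). So~$\kappa$ induces an isomorphism $K \ot_{K_0} K \cong H' \ot K$, and we get
$\dim(H')=t$. This number divides~$\dim(K)$, which in turn divides~$\dim(H)$.
\end{proof}

\section{Freeness} \label{Sec:Freeness}
\subsection[A class of Hopf modules]{} \label{Class}
Up to Paragraph~\ref{Main}, $A$ is a Yetter-Drinfel'd Hopf algebra of finite dimension~$n$,
and~$B$ is a braided Hopf subalgebra of dimension~$m$. We denote the stabilizer of~$B$ by~$K$
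and put $R=BK \subset L$, as in Proposition~\ref{Coid}. This is a right $H$-comodule algebra via
$(\id \ot \pi) \circ \Delta$. Let~$\cC$ be the class of those Hopf modules over~$R$ that are
finitely generated over~$K$.

The biproduct has two modules of dimension~$n$ that we need. The left module~$L/LH^+$ can be
identified with~$A$, on which~$A$ acts by left multiplication and~$H$ by the given action. The
right module $X:=L/H^+L$ is isomorphic to~$A$ as a vector space via $a \mapsto \bar{a}$, where
the bar denotes the residue class.
\begin{lemma}
$X$ has a right $H$-comodule structure for which~$\bar{1}$ is coinvariant and for which
$Z \ot X$, with the codiagonal coaction, belongs to~$\cC$ whenever~$Z$ does.
\end{lemma}
\begin{proof}
The formula $l \mapsto l_{(2)} \ot \pi(S(l_{(1)})l_{(3)})$ defines a right $H$-coaction on~$L$.
If we apply it to~$hl$, for $h \in H$, and pass to $X \ot H$, we get
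$$\overline{h_{(2)}l_{(2)}} \ot \pi(S(l_{(1)}))S(h_{(1)})h_{(3)}\pi(l_{(3)})
= \varepsilon(h) \; \overline{l_{(2)}} \ot \pi(S(l_{(1)})l_{(3)})$$
So the coaction descends to~$X$, and~$\bar{1}$ is coinvariant. For $x \in X$ and $l \in L$, it
maps~$xl$ to $x_{[0]}l_{(2)} \ot S(\pi(l_{(1)}))x_{[1]}\pi(l_{(3)})$. Hence the codiagonal
coaction maps $(z \ot x)r$ to
$$z_{[0]}r_{(1)} \ot x_{[0]}r_{(4)} \ot z_{[1]}\pi(r_{(2)})S(\pi(r_{(3)}))x_{[1]}\pi(r_{(5)})$$
This equals $(z_{[0]} \ot x_{[0]})r_{(1)} \ot z_{[1]}x_{[1]}\pi(r_{(2)})$, so $Z \ot X$ is a Hopf
module. As a $K$-module, it is a quotient of finitely many copies of $K \ot X$, and so it is
finitely generated by Lemma~\ref{TensId}.
\end{proof}

\subsection[Two ranks]{} \label{Ranks}
For $Z \in \cC$, we define
$$d(Z) := \dim(Z \ot_K \kk) \qquad \qquad e(Z) := \dim(Z \ot_R A)$$
where~$K$ acts on~$\kk$ by the counit.
\begin{prop} \mbox{}
\begin{enumerate}
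\item $Z \ot_K H$ and $Z \ot_R L$ are free right $H$-modules of rank~$d(Z)$ and~$e(Z)$,
respectively.
\item $e(Z) \le \dim(Z \ot_K A) = n \, d(Z)$
\item $d(Z \ot X) = n \, d(Z)$ and $e(Z \ot X) = n \, e(Z)$
\end{enumerate}
\end{prop}
\begin{proof}
With the codiagonal coactions, the two modules in the first assertion are Hopf modules
over~$H$, and therefore free. We find their ranks by tensoring with~$\kk$ over~$H$, since
$L \ot_H \kk \cong A$.

The space $Z \ot_R A$ is a quotient of $Z \ot_K A \cong (Z \ot_K H) \ot_H A$, which has
dimension $n \, d(Z)$ by the first assertion.

By the second part of Lemma~\ref{TensId}, we have
$(Z \ot X) \ot_R L \cong (Z \ot_R L) \ot X$. By its first part, this is a free $H$-module of
rank $n \, e(Z)$. The same argument with~$K$ and~$H$ in place of~$R$ and~$L$ gives the formula
for~$d$.
\end{proof}

\subsection[A quotient module]{} \label{Quot}
For $Z \in \cC$, the map $Z \to Z \ot X$, $z \mapsto z \ot \bar{1}$ is $K$-linear and
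$H$-colinear. The $R$-submodule~$N$ that its image generates is therefore a Hopf submodule,
and it is a homomorphic image of $Z \ot_K R$. The quotient $Q:=(Z \ot X)/N$ again belongs
to~$\cC$. The conditions from the introduction enter through the following estimate:
\begin{prop}
If~$H$ satisfies (a), (b), or~(c), then $d(Q) \le (n-m) \, d(Z)$.
\end{prop}
\begin{proof}
(1) Since $\delta(B) \subset K \ot A$, we have for every right $K$-module~$F$ a linear map
$$\varphi_F: F \ot B \to F \ot X, \quad z \ot b \mapsto zb_{(-1)} \ot \overline{b_{(0)}}$$
which is natural in~$F$. Because $R=KB$, the space~$N$ is spanned by the elements
$(z \ot \bar{1})b$. By~\eqref{Eq:Coprod}, we have
$$(z \ot \bar{1})b = \varphi_Z(zb^{(1)} \ot b^{(2)})$$
The endomorphism $z \ot b \mapsto zb^{(1)} \ot b^{(2)}$ of $Z \ot B$ is bijective, with inverse
$z \ot b \mapsto zS_A(b^{(1)}) \ot b^{(2)}$. Therefore~$N$ is the image of~$\varphi_Z$.

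\step{2}
The map~$\varphi_K$ is injective, because it is a restriction of the bijection
$h \ot a \mapsto ha_{(-1)} \ot \overline{a_{(0)}}$ from $H \ot A$ to $H \ot X$. If we identify
$K \ot B$ with~$R$ by multiplication, it takes the form
$r \mapsto \pi(r_{(1)}) \ot \overline{r_{(2)}}$, and so it is right $K$-linear. As
$R \cong B \ot K$, its image is a free $K$-submodule of $K \ot X$ of rank~$m$. Consequently,
if~$F$ is a free $K$-submodule of~$Z$ of rank~$s$, then $\varphi_Z(F \ot B)$ is a free
$K$-submodule of~$N$ of rank~$ms$.

\step{3}
Suppose that (a) or~(b) holds. By Proposition~\ref{HopfMod} and the last assertion of
Proposition~\ref{Stab}, both~$Z$ and~$Q$ are free over~$K$. Taking $F=Z$, we see that~$N$ is
free of rank $m \, d(Z)$. Moreover, $Z \ot X \cong N \oplus Q$ as $K$-modules. So
Proposition~\ref{Ranks} yields $d(Q) = (n-m) \, d(Z)$.

\step{4}
Suppose that (c) holds. In a domain, two nonzero elements without a nonzero common right
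multiple generate a free algebra (cf.~\cite{Jat}). So~$K$ and~$H$ are right Ore domains, with
division rings of fractions $D_K \subset D_H$. The rank of a right $K$-module~$F$, defined as
the dimension of $F \ot_K D_K$ over~$D_K$, is additive on short exact sequences. For
$F \in \cC$, it equals~$d(F)$, because
$$(F \ot_K D_K) \ot_{D_K} D_H \cong (F \ot_K H) \ot_H D_H \cong D_H^{d(F)}$$
In particular, $Z$ has a free $K$-submodule of rank~$d(Z)$. By the second step, $N$ has rank
at least $m \, d(Z)$. Since $Z \ot X$ has rank $n \, d(Z)$, the assertion follows.
\end{proof}

\subsection[The freeness theorem]{} \label{Main}
Our first main result now follows by looking at the best constant that bounds~$e$ in terms
of~$d$.
\begin{thm}
If~$H$ satisfies (a), (b), or~(c), then~$A$ is free as a left and as a right $B$-module. In
particular, $\dim(B)$ divides~$\dim(A)$.
\end{thm}
\begin{proof}
(1) By Proposition~\ref{Ranks}, there is a smallest real number $\mu \ge 0$ such that
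$e(Z) \le \mu \, d(Z)$ for all $Z \in \cC$. Let $Z \in \cC$, and form~$N$ and~$Q$ as in
Paragraph~\ref{Quot}. As~$N$ is a homomorphic image of $Z \ot_K R$, we have
$$\dim(N \ot_R A) \le \dim(Z \ot_K A) = n \, d(Z)$$
The right exactness of the tensor product and Proposition~\ref{Quot} give
$$n \, e(Z) = e(Z \ot X) \le \dim(N \ot_R A) + e(Q) \le \bigl(n + \mu(n-m)\bigr) \, d(Z)$$
Since~$Z$ was arbitrary, the minimality of~$\mu$ implies $n\mu \le n + \mu(n-m)$, that is,
$\mu \le n/m$.

\step{2}
Let~$Y$ be a simple right $B$-module. The elements of~$B$ are coinvariant, so $Z:=Y \ot_B R$ is
a Hopf module with the coaction on the second factor. As a $K$-module, it is $Y \ot K$. Hence
$Z \in \cC$ and $d(Z)=\dim(Y)$, while $e(Z)=\dim(Y \ot_B A)$. The first step shows that
$$\dim(Y \ot_B A) \le \frac{n}{m} \dim(Y)$$
By Lemma~\ref{Crit}, $A$ is a free left $B$-module.

\step{3}
Each of the three conditions passes from~$H$ to~$H^{\op}$. By Proposition~\ref{Sub}, what we
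have proved applies to $B^{\op} \subset A^{\op}$. So~$A$ is also a free right $B$-module.
\end{proof}

If~$B$ is an $H$-submodule, then $K=H$, and the third step in the proof of
Proposition~\ref{Quot} works for every~$H$. The argument therefore contains the theorems of
Nichols-Zoeller and Scharfschwerdt, and shows that stability under the coaction is not needed
for the latter.

\subsection[The graded case]{} \label{Graded}
For connected braided Hopf algebras of arbitrary dimension, freeness is known over coideal
subalgebras that are compatible with the $H$-structure (cf.~\cite{AAGMV}, Prop.~3.6;
\cite{HS}). The stabilizer allows us to drop this compatibility for braided Hopf subalgebras.
\begin{thm}
Suppose that~$H$ satisfies (a) or~(b) and that~$A$ is graded. Then~$A$ is free as a left and as
a right module, with a homogeneous basis, over every graded braided Hopf subalgebra~$B$.
\end{thm}
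\begin{proof}
(1) By Proposition~\ref{Sub}, it suffices to treat the left module structure. Let~$K$ be the
stabilizer of~$B$. Since $KB^+ \subset B^+K$ and~$B^+$ is coinvariant, the quotient
$$M := L/B^+L \cong (A/B^+A) \ot H$$
is a left Hopf module over~$K$, and so is each homogeneous component~$M_j$. By
Proposition~\ref{HopfMod} and Proposition~\ref{Stab}, $M_j$ is free over~$K$. It follows that
$$\psi: B \ot M_j \to M_j \ot A, \quad b \ot z \mapsto b_{(-1)}z \ot b_{(0)}$$
is injective. Indeed, it suffices to check this with~$K$ in place of~$M_j$, and then~$\psi$ is
a restriction of the bijection $a \ot h \mapsto a_{(-1)}h \ot a_{(0)}$ from $A \ot H$ to
$H \ot A$.

\step{2}
Choose homogeneous elements $u_i \in A$ whose classes form a basis of~$A/B^+A$. By induction on
the degree, they generate~$A$ as a left $B$-module. Suppose that $\sum_i b_iu_i=0$ is a
nontrivial relation, and let~$j$ be the largest degree of an element~$u_i$ with $b_i \neq 0$.
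By~\eqref{Eq:Coprod}, $\Delta(b_i)$ is congruent to~$\delta(b_i)$ modulo the right ideal
$B^+L \ot L$. Furthermore, $\Delta(u_i)$ is the sum of $u_i \ot 1$ and of terms whose first
factor has smaller degree. If we apply~$\Delta$ to the relation and project the first factor
to~$M_j$, we therefore get
$$\psi\Bigl(\sum_{\deg(u_i)=j} b_i \ot (u_i + B^+L)\Bigr) = 0$$
The classes of the~$u_i$ in~$M$ are linearly independent. So $b_i=0$ whenever~$u_i$ has
degree~$j$, contrary to the choice of~$j$.
\end{proof}

Recall that the component of degree~$j$ of the Nichols algebra~$\Nic(V)$ is the quotient
of~$V^{\ot j}$ by the kernel of the braided symmetrizer~$\Omega_j$ (cf.~\cite{AS}, Sec.~2).
\begin{corollary}
Suppose that~$H$ satisfies (a) or~(b), and that~$W$ is a braided subspace of a
finite-dimensional Yetter-Drinfel'd module~$V$. Then~$\Nic(V)$ is free over~$\Nic(W)$ on both
sides. In particular, the quotient of their Hilbert series is a power series with nonnegative
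integer coefficients.
\end{corollary}
\begin{proof}
The symmetrizers of~$V$ restrict to those of~$W$, so~$\Nic(W)$ is the subalgebra of~$\Nic(V)$
generated by~$W$. It is a subcoalgebra, because~$W$ is a braided subspace that consists of
primitive elements.
\end{proof}

\subsection[The counterexample]{} \label{Counter}
It remains to prove the second main result. The braiding that we use is one of the symmetries
of rank two studied by D.~I.~Gurevich (cf.~\cite{Gur}), and~$H$ is the quantum group of a
bilinear form, introduced by M.~Dubois-Violette and G.~Launer (cf.~\cite{DL}). The subalgebra
comes from an isotropic vector of this form.
\begin{thm}
Over every field, there is a Yetter-Drinfel'd Hopf algebra of dimension~$5$, over a Hopf
algebra with bijective antipode, that has a braided Hopf subalgebra of dimension~$2$. Its
braiding satisfies $c^2=\id$.
\end{thm}
\begin{proof}
(1) Consider the mutually inverse matrices
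$$E := \begin{pmatrix} 1 & 2 & 1 \\ 0 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix} \qquad \qquad
F := \begin{pmatrix} 1 & -2 & -1 \\ 0 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix}$$
For a vector space~$V$ with basis $v_1,v_2,v_3$, we define $\beta: V \ot V \to \kk$ by
$\beta(v_i \ot v_j):=E_{ij}$ and put $\gamma:=\sum_{i,j} F_{ij} \, v_i \ot v_j$. Then
\begin{equation} \label{Eq:Zig}
(\beta \ot \id)(w \ot \gamma) = w = (\id \ot \beta)(\gamma \ot w) \qquad \quad
\beta(\gamma) = 3-4-1 = -2
\end{equation}
for all $w \in V$. We define endomorphisms of $V \ot V$ by $U(y):=\beta(y)\gamma$ and
$c:=-\id-U$. The subscripts~$1$ and~$2$ will indicate the action on the first two and on the
last two factors of~$V^{\ot 3}$. From~\eqref{Eq:Zig}, we get $U^2=-2U$, and hence $c^2=\id$, as
well as $U_1U_2U_1=U_1$. Since $c_1c_2 = \id+U_1+U_2+U_1U_2$, we also get
\begin{equation} \label{Eq:Slide}
(\id \ot \beta) \circ c_1c_2 = \beta \ot \id \qquad \qquad c_1c_2(\gamma \ot w) = w \ot \gamma
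\end{equation}

\step{2}
Let~$H$ be the algebra generated by the entries of a $3 \times 3$-matrix $t=(t_{ij})$, subject
to the relations $tEt^{\top}=E$ and $t^{\top}Ft=F$. It is a Hopf algebra with
$\Delta(t_{ij})=\sum_l t_{il} \ot t_{lj}$ and $S(t)=Et^{\top}F$ (cf.~\cite{DL}). The antipode is
bijective, because~$S^2$ conjugates~$t$ by the invertible scalar matrix~$EF^{\top}$. The
space~$V$ is a comodule via $\delta(v_i)=\sum_j t_{ij} \ot v_j$. The relations state
that~$\beta$ is colinear and~$\gamma$ is coinvariant, so~$c$ is colinear.

We let the generators act on~$V$ by the rule $c(v_i \ot w) = \sum_j t_{ij}.w \ot v_j$. Then
$$c_1c_2(v_i \ot v_j \ot w) = \sum_{k,l} t_{ik}.(t_{jl}.w) \ot v_k \ot v_l$$
and the two equations in~\eqref{Eq:Slide} say exactly that the two relations are respected.
So~$V$ is an $H$-module. For the generators $h=t_{ij}$, Condition~\eqref{Eq:YD} is the
colinearity of~$c$, and the elements~$h$ that satisfy it for all~$v$ form a subalgebra.
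Therefore~$V$ is a Yetter-Drinfel'd module with braiding~$c$.

\step{3}
Let $A:=\Nic(V)$. Its braiding is induced by that of~$V$ and is therefore involutive. The
symmetrizer $\Omega_2=\id+c=-U$ has rank one, and
\begin{align*}
\Omega_3 &= (\id+c_1)(\id+c_2+c_2c_1) = -U_1(\id+U_1+U_2U_1) \\
&= -(U_1-2U_1+U_1) = 0
\end{align*}
As~$A$ is generated by~$V$, it follows that $\dim(A)=1+3+1=5$.

\step{4}
The vector $v:=v_1-v_2$ satisfies $\beta(v \ot v)=1-2+1=0$. Hence $\Omega_2(v \ot v)=0$, which
means that $v^2=0$ in~$A$. Since~$v$ is primitive, $B:=\kk 1 \oplus \kk v$ is a subalgebra and a
subcoalgebra of dimension~$2$.
\end{proof}

Here $c(v \ot v)=-v \ot v$, so~$B$ is just the exterior algebra on one generator. It is a
Yetter-Drinfel'd Hopf algebra over the group ring of the group of order two. Lagrange's
theorem can therefore fail even when both~$A$ and~$B$ are Yetter-Drinfel'd Hopf algebras, over
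different Hopf algebras.

\end{document}
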